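\documentclass{article}

\usepackage{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt, label=\textup{(\alph*)}}
\setlist[itemize]{itemsep=0pt}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rmk*}{Remark}

\newcommand{\cq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
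\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\tv}[1]{\lVert #1 \rVert_{\mathsf{TV}}}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Bin}{Bin}

\title{\sffamily Limit Profiles Without Cutoff for the Bases-Exchange Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study the mixing of the \emph{bases-exchange walk} on a matroid:
\begin{itemize}
\item the state is a basis, each element of which carries a rate-$1$ clock;
\item when a clock rings, its element is discarded and the basis is completed uniformly.
\end{itemize}
The relaxation time is known to be at most $1$, so Peres's product condition predicts cutoff whenever the mixing time diverges. We disprove this prediction. In fact, given any non-increasing function $\varphi$ which equals $1$ on $(0,1)$ and $0$ on $(2,\infty)$, we find matroids and times $\tau_n \to \infty$ such that
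\[
	\dtv^n(\theta \tau_n) \to \varphi(\theta)
	\quad\text{at every continuity point $\theta$ of $\varphi$.}
\]
If the elements may be weighted, then even pre-cutoff can fail. The proof builds a switch inside a matroid, which turns the Gaussian fluctuation of one count into an all-or-nothing change in another.
\end{abstract}

\begin{quote}\small
\emph{Keywords:} cutoff, product condition, limit profile, matroid, bases-exchange walk

\emph{MSC 2020 subject classifications:} 60J27, 60J10, 05B35
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the \emph{bases-exchange walk} on a matroid. Its state is a basis, and a move discards one element and completes what is left to a basis at random. The walk on the hypercube, the exclusion process on the complete graph and the edge-swap chain on spanning trees are all special cases. It is the standard algorithm for sampling bases, and it mixes rapidly on every matroid \cite{ALOV}.

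In the classical examples, the distance to equilibrium falls from near $1$ to near $0$ over a period much shorter than the mixing time: there is \emph{cutoff}. For reversible chains, this requires the mixing time to be much larger than the relaxation time. Peres \cite{Per} suggested that this \emph{product condition} should also be sufficient within natural families of chains. The relaxation time of the bases-exchange walk is bounded uniformly over all matroids. Here, then, the suggestion implies that there is cutoff whenever the mixing time diverges. As far as we know, this has been neither proved nor refuted.

We show that it is false. The distance to equilibrium can stay near $1$ until a diverging time $\tau_n$, and then follow \emph{any} prescribed non-increasing curve between $\tau_n$ and $2\tau_n$.

Two features of the model make a counterexample hard to arrange. First, the walk has no bottlenecks, and no transition rates which can be tuned by hand. Second, the distance is measured from the worst starting point. So, the walk has to make a late random decision which affects polynomially many elements, and which no choice of initial basis can force. We obtain such a decision from a race between two death processes, read off through strong positive correlations between elements.

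\subsection{Model and Main Results}

We begin with the definitions. See \cite{Oxl} for background on matroids.

\begin{defn*}[Bases-Exchange Walk]
Let $\cM$ be a matroid on a finite set, with a weight $w_e > 0$ for each element $e$. The \emph{bases-exchange walk} $(B_t)_{t\ge0}$ is the following Markov chain on the bases of $\cM$. Each element $e$ of the current basis $B$ is removed at rate $1$. It is immediately replaced by an element $e'$, possibly $e$ itself, chosen with probability proportional to $w_{e'}$ among those for which $B - e + e'$ is a basis. The walk is \emph{unweighted} if all weights equal $1$.
\end{defn*}

The walk is irreducible and reversible with respect to $\mu(B) \propto \prod_{e \in B} w_e$. If the rank is $k$, then one unit of time corresponds to $k$ steps of the usual discrete-time walk. Write
\[
	\dtv(t) \cq \max_B \tv{ \PP_B(B_t \in \cdot) - \mu }
	\quad\text{and}\quad
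	\tmix(\eps) \cq \inf\{ t \ge 0 \mid \dtv(t) \le \eps \},
\]
and let $\trel$ be the inverse of the spectral gap. By \cite[Theorem~1.1]{ALOV}, the discrete-time walk has gap at least $1/k$. That is,
\begin{equation}\label{eq:trel}
	\trel \le 1 \quad\text{for every matroid and all weights.}
\end{equation}

\begin{defn*}[Cutoff, Pre-Cutoff and Product Condition]
A sequence of chains, indexed by a superscript $n$, satisfies the \emph{product condition} if $\tmix^n(\tfrac14) / \trel^n \to \infty$. It has \emph{cutoff} if the quantity
\[
	\sup_{0 < \eps < 1/2} \, \limsup_{n\to\infty} \, \tmix^n(\eps) / \tmix^n(1-\eps)
\]
equals $1$, and \emph{pre-cutoff} if this quantity is finite.
\end{defn*}

Our first theorem is about the uniform distribution on bases.

\begin{introthm}[Arbitrary Limit Profiles]\label{thm:profile}
Let $\varphi : (0,\infty) \to [0,1]$ be non-increasing, with $\varphi = 1$ on $(0,1)$ and $\varphi = 0$ on $(2,\infty)$. Then, there are matroids $\cM_n$ and times $\tau_n \to \infty$ such that the unweighted bases-exchange walks satisfy
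\[
	\dtv^n(\theta \tau_n) \to \varphi(\theta) \quad\text{as}\quad n \to \infty
\]
at every continuity point $\theta$ of $\varphi$. In particular, the product condition does not imply cutoff for unweighted bases-exchange walks.
\end{introthm}

For the last claim, take $\varphi = \tfrac12$ on $[1,2]$. Then, $\tmix^n(\tfrac34) \sim \tau_n$ and $\tmix^n(\tfrac14) \sim 2\tau_n$, and the product condition holds by \eqref{eq:trel}. With weights, the ratio between mixing times can be made arbitrarily large.

\begin{introthm}[Failure of Pre-Cutoff]\label{thm:pre}
Let $J \in \NN$ and $\eps \cq 2^{-J-1}$. Then, there is a sequence of weighted matroids whose bases-exchange walks satisfy the product condition and
\[
	\tmix^n(\eps) \ge J \, \tmix^n(1-\eps) \quad\text{for all $n$.}
\]
Moreover, there is a sequence which satisfies the product condition but does not have pre-cutoff.
\end{introthm}

\begin{rmk*}
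The absence of cutoff carries over to discrete time; see the end of \S\ref{sec:profile}. Our matroids are very large, and we do not bound their rank in terms of $\tau_n$. We leave open whether Theorem~\ref{thm:pre} holds without weights. We also leave open whether the product condition implies cutoff for spanning trees, where the positive correlations that we use are not available.
\end{rmk*}

\subsection{Related Work on the Bases-Exchange Walk}

Feder and Mihail \cite{FM} proved rapid mixing for balanced matroids, a class defined by negative correlation. Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} treated all matroids, settling a conjecture of Mihail and Vazirani. Cryan, Guo and Mousa \cite{CGM} upgraded their spectral bound to a modified log-Sobolev inequality. Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV} then showed that $\Oh(k \log k)$ discrete steps always suffice in rank $k$, which is the best possible order.

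Sharper results are known for particular matroids. The uniform matroid gives the Bernoulli--Laplace urn. It has cutoff \cite{DS, LL}, with a limit profile found by Olesker-Taylor and Schmid \cite{OS}. Recently, Chen and Peres \cite{CP} proved cutoff for random transpositions on Dyck paths, a closely related exchange chain on the bases of the Catalan matroid. Salez's cutoff criterion for non-negatively curved chains \cite{Sal} does not cover the whole class, since a bases-exchange walk can be negatively curved \cite{Det}.

\subsection{Previous Work on the Product Condition}

The product condition does imply cutoff for birth--death chains on a path \cite{DLP} and for random walks on trees \cite{BHP}. It does not for general reversible chains, by examples of Aldous and of Pak; see \cite[Chapter~18]{LP}. Counterexamples were later found inside more rigid classes, such as simple random walks on expanders \cite{LS} and product chains \cite{Lac}. Teyssier \cite{Tey} showed that general Markov chains can have any profile inside a cutoff window. Theorem~\ref{thm:profile} is similar in spirit, but it holds on the scale of the mixing time itself and within one family of chains.

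\subsection{Methods}

As in Aldous's example, our walk takes either a short or a long route to equilibrium. The work lies in producing this behaviour in a matroid.

Several of the tools are standard. We pass from integer flows to polymatroids as in \cite{Mur}, and from polymatroids to matroids as in \cite{Hel}. Series and parallel extensions then give different elements different speeds, and the fastest elements are averaged out as in \cite{Kur}. What remains is a system of sites which are born and die. Its equilibrium is concentrated on the empty set, so the distance to equilibrium is the tail of an extinction time. This last step, and the use of the explicit law of the survivors in a death process, follow the treatment of the sparse urn in \cite[\S4--5]{OS}.

The new ingredient is a \emph{gate}. It lets two counts switch the birth rate of a third set of sites between a very small and a very large value. One count opens the gate as it falls, by releasing capacity. The other shuts the gate as it falls, which needs positive correlation. That matroids can have positively correlated elements goes back to Seymour and Welsh \cite{SW}; see also \cite{HSW}. We need an unbounded correlation between sets of elements, and get it by counting lattice points.

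\subsection{Outline of Proof}

The argument is divided into five parts.
\begin{itemize}
\item[\S\ref{sec:bd}] We attach a birth--death system to a flow network, and realise it as a limit of bases-exchange walks.
\item[\S\ref{sec:gate}] We construct the gate and estimate the birth rates when it is open and when it is shut.
\item[\S\ref{sec:ext}] We stack gates to form a cascade, and bound its extinction time from every initial state.
\item[\S\ref{sec:profile}] We prove Theorem~\ref{thm:profile}, using direct sums of cascades of depth one.
\item[\S\ref{sec:pre}] We prove Theorem~\ref{thm:pre}, using a single deep cascade.
\end{itemize}

\subsection{Notation}

We write $\NN \cq \{1, 2, \dots\}$ and $x_+ \cq \max\{x, 0\}$. The indicator vector of a set $I$ is $\one_I$, and that of a point $x$ is $\one_x$. Adding a point to a set, or removing one, is written $S + v$ or $S - v$. From \S\ref{sec:gate} onwards, everything depends on a large integer $u$, and
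\[
	\tau \cq \log u.
\]
The symbols $\Oh$ and $o$ then refer to the limit $u \to \infty$.

\section{Reduction to a Birth--Death System}\label{sec:bd}

We do not design our matroids directly. Instead, we design flow networks, in which the relevant weights are easier to compute.

\begin{defn}[Network]
A \emph{network} $\cN$ is a finite directed graph with a capacity in $\NN$ on each arc, and with three kinds of vertices.
\begin{itemize}
\item A \emph{site} $v \in V$ has a \emph{rate} $R_v \in \NN$, an \emph{activity} $a_v \in (0,1]$ and no outgoing arcs.
\item A \emph{store} $f \in F$ has a \emph{weight} $\beta_f \in \NN$.
\item A \emph{junction} has an integer \emph{supply}.
\end{itemize}
A \emph{flow} gives each arc an integer between $0$ and its capacity, so that the net outflow at each junction equals its supply. For $S \subseteq V$, let $\cZ(S)$ be the set of $z \in \ZZ^F$ such that some flow has net inflow $\one_S$ on $V$ and $z$ on $F$. We require that $\cZ(S) \ne \emptyset$ for every $S \subseteq V$.
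\end{defn}

If $z \in \cZ(S)$, then $|S| + \sum_f z_f$ equals the total supply. For finite $\cA \subseteq \ZZ^F$ and $S \subseteq V$, set
\[
	\beta(\cA) \cq \sum_{z \in \cA} \prod_{f \in F} \beta_f^{z_f},
	\qquad
	\Omega(S) \cq \beta(\cZ(S))
	\qquad\text{and}\qquad
	\Lambda \cq \sum_{f \in F} \beta_f.
\]

\begin{defn}[Birth--Death System]
The \emph{system} of $\cN$ is the Markov chain $(X_t)_{t\ge0}$ on subsets of $V$ with the following moves. In state $S$, each $v \in S$ dies at rate $R_v$, and each $v \notin S$ is born at rate
\[
	b(S,v) \cq a_v \, \Omega(S+v) / \Omega(S).
\]
It is irreducible, and reversible with respect to $\pi(S) \propto \Omega(S) \prod_{v \in S} a_v / R_v$.
\end{defn}

The aim of this section is to show that a bases-exchange walk can imitate any such system.

\begin{prop}\label{prop:real}
Let $\cN$ be a network. Write its activities as $a_v = m_v w_v / \kappa$, where $\kappa, m_v \in \NN$ and $w_v > 0$, and set
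\[
	\chi(t) \cq \sum_{v \in V} m_v (R_v - 1) \ee^{-R_v t}.
\]
Fix $\eta > 0$ and finitely many positive times. Then, there are a matroid $\cM$, with weights in $\{1\} \cup \{w_v \mid v \in V\}$, and a map $B \mapsto S(B)$ from its bases onto the subsets of $V$, with the following properties. Let $\cE \cq \{B \mid S(B) = \emptyset\}$. For every basis $B$ and each of the given times $t$,
\begin{enumerate}
\item $|\mu(\cE) - \pi(\emptyset)| \le \eta$ and $|\PP_B(B_t \in \cE) - \PP_{S(B)}(X_t = \emptyset)| \le \eta$;
\item $\tv{ \PP_B(B_t \in \cdot \mid B_t \in \cE) - \mu(\cdot \mid \cE) } \le \eta + (\ee^{\chi(t)} - 1)^{1/2}$.
\end{enumerate}
\end{prop}

We first record the usual exchange property of flows. Call a vector $\omega \in \ZZ^{V \cup F}$ \emph{feasible} if $\omega = (\one_S, z)$ for some $S \subseteq V$ and $z \in \cZ(S)$.

\begin{lem}\label{lem:exch}
Let $\omega$ and $\omega'$ be feasible, with $\omega_x > \omega'_x$. Then, there is $y \in V \cup F$ with $\omega_y < \omega'_y$ such that $\omega - \one_x + \one_y$ and $\omega' + \one_x - \one_y$ are both feasible.
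\end{lem}

\begin{proof}
Take flows $\phi$ and $\phi'$ which realise $\omega$ and $\omega'$. Form a directed multigraph with $|\phi - \phi'|$ copies of each arc, reversed if $\phi < \phi'$ there. Its in-degree minus out-degree is $\omega - \omega'$ on $V \cup F$ and zero at junctions. Walk backwards from $x$ along unused arcs until this is no longer possible. The trail ends at a vertex $y$ whose out-degree exceeds its in-degree. For each arc of the trail, move $\phi$ one unit towards $\phi'$, and $\phi'$ one unit towards $\phi$. The results lie between $\phi$ and $\phi'$ on every arc, and they realise the two claimed vectors.
\end{proof}

Let $v \notin S$, and apply the lemma with $x = v$ to feasible vectors for $S + v$ and for $S$. The vertex $y$ must be a store, so
\begin{equation}\label{eq:nbr}
	\cZ(S+v) \subseteq \bigcup_{f \in F} \bigl( \cZ(S) - \one_f \bigr)
	\quad\text{and}\quad
	\cZ(S) \subseteq \bigcup_{f \in F} \bigl( \cZ(S+v) + \one_f \bigr).
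\end{equation}
Since $\beta_f \ge 1$, for either choice of sign we also have
\begin{equation}\label{eq:shift}
	\beta\Bigl( \bigcup_{f \in F} (\cA \pm \one_f) \Bigr) \le \Lambda \, \beta(\cA).
\end{equation}
Together, these give
\begin{equation}\label{eq:bmax}
	b(S,v) \le a_v \Lambda.
\end{equation}

\subsection{The Matroid of a Network}

The construction has two steps, each with a large integer parameter.

First, take $L$ larger than $|z_f|$ for all feasible $(\one_S, z)$ and all $f$. Give each store $f$ a set $E_f$ of $2L$ \emph{store elements}, and let $E_0 \cq V \cup \bigcup_f E_f$. Declare $I \subseteq E_0$ to be a basis if
\[
	\bigl( |I \cap E_f| - L \bigr)_{f \in F} \in \cZ(I \cap V).
\]
This defines a matroid $\cM_0$. To check the exchange axiom, let $I$ and $I'$ be bases and $e \in I \setminus I'$. If $e \in E_f$ and $|I \cap E_f| \le |I' \cap E_f|$, then exchange $e$ for any element of $(I' \setminus I) \cap E_f$. Otherwise, apply Lemma~\ref{lem:exch} at the site or store $x$ to which $e$ belongs. The vertex $y$ has an element in $I' \setminus I$, and $e$ can be exchanged for it.

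Second, take $\rho \in \NN$. The numbers $m_e$, $R_e$ and $w_e$ are already defined when $e$ is a site. Set
\[
	m_e \cq \rho \kappa \beta_f, \quad R_e \cq \rho \quad\text{and}\quad w_e \cq 1
	\quad\text{for}\quad e \in E_f.
\]
Replace each $e \in E_0$ by $m_e$ parallel copies. Then, replace each copy by $R_e$ elements in series, all of weight $w_e$; we call these $R_e$ elements a \emph{strand above $e$}. Let $\cM$ be the resulting matroid. By the standard description of parallel and series extensions \cite[\S5.4]{Oxl}, a basis $B$ of $\cM$ is specified by the following data:
\begin{itemize}
\item a basis $I = I(B)$ of $\cM_0$;
\item for each $e \in I$, one strand above $e$ which is \emph{complete}, meaning contained in $B$;
\item in every other strand, exactly one element which is missing from $B$, called its \emph{gap}.
\end{itemize}
Under $\mu$, and given $I$, the complete strands and then the gaps are chosen independently and uniformly. We set $S(B) \cq I(B) \cap V$.

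The walk on $\cM$ has two kinds of moves. If an element is removed from an incomplete strand, then one of the two missing elements of that strand is added, each with probability $\tfrac12$. If an element is removed from the complete strand above $e$, then a gap is filled in a strand above some $e'$ for which $I - e + e'$ is a basis. Hence, $I_t \cq I(B_t)$ is a Markov chain, which jumps
\begin{equation}\label{eq:Irates}
	I \to I - e + e'
	\quad\text{at rate}\quad
	R_e \, \frac{ m_{e'} w_{e'} }{ \sum_{e'' : \, I - e + e'' \text{ is a basis}} m_{e''} w_{e''} }.
\end{equation}
It is reversible with respect to $\nu(I) \propto \prod_{e \in I} m_e w_e / R_e$. This is the image of $\mu$, and it does not depend on $\rho$. The law of $I \cap V$ under $\nu$ is $\pi_L(S) \propto \Omega_L(S) \prod_{v \in S} a_v / R_v$, where
\[
	\Omega_L(S) \cq \sum_{z \in \cZ(S)} \prod_{f \in F} \beta_f^{z_f} \binom{2L}{L + z_f} \Big/ \binom{2L}{L}.
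\]
Let $X^L$ be the birth--death system defined with $\Omega_L$ in place of $\Omega$.

\begin{lem}\label{lem:avg}
Fix $L$ and $t > 0$. For all bases $I$ and $I'$ of $\cM_0$, as $\rho \to \infty$,
\[
	\PP_I(I_t = I') \to \PP_{I \cap V}( X^L_t = I' \cap V ) \cdot \nu(I') / \pi_L(I' \cap V).
\]
\end{lem}

We deduce the proposition from this lemma, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We have $\Omega_L \to \Omega$ as $L \to \infty$. Fix $L$ so large that the equilibria of $X^L$ and $X$, and their transition probabilities at the given times, differ by at most $\tfrac12 \eta$. Then, (a) holds for large $\rho$ by Lemma~\ref{lem:avg}.

The same lemma shows that $\PP_B(B_t \in \cE)$ has a positive limit as $\rho \to \infty$, and that the law of $I_t$ given $B_t \in \cE$ tends to $\nu(\cdot \mid I \cap V = \emptyset)$. For (b), it remains to handle the complete strands and the gaps.

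Let $\cH$ record the times in $[0,t]$ at which a complete strand loses an element, along with the pair $(e, e')$ involved each time. Given $\cH$, the strands completed at these times are independent, and each is uniform among those above the relevant $e'$. With probability at least $1 - |E_0| \ee^{-\rho t}$, every initially complete strand above a store element loses an element by time $t$. This event and $\{B_t \in \cE\}$ are both determined by $\cH$. When both occur, the complete strands at time $t$ are therefore independent and uniform.

Now condition also on which strands are complete at all times in $[0,t]$. The gaps then evolve independently. A gap is uniform when it is created. Above $e$, it jumps to each other position at rate $\tfrac12$; equivalently, it is resampled uniformly at rate $\tfrac12 R_e$. So, its law at time $t$ is at $\chi^2$-distance at most $(R_e - 1) \ee^{-R_e t}$ from uniform. The sum of these bounds over all strands is $\chi(t) + \Oh(\rho^2 \ee^{-\rho t})$. Finally, $1 + \chi^2$ is multiplicative over independent coordinates, and total variation is at most $(\chi^2)^{1/2}$. Taking $\rho$ large gives (b).
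\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
The sum in the denominator of \eqref{eq:Irates} always includes a store element. This is $e$ itself if $e$ is a store element, and it is provided by \eqref{eq:nbr} if $e$ is a site. So, the denominator has the form $c_1 \rho + c_2$, with $c_1 > 0$ and $c_2 \ge 0$. As $\rho \to \infty$, the rates thus behave as follows.
\begin{itemize}
\item A store element is replaced by a given store element at rate $c_3 \rho + c_4 + o(1)$, with $c_3 > 0$.
\item The rates of replacing a store element by a site, or a site by a store element, converge. The total rate at which a site $v$ is replaced by store elements tends to $R_v$.
\item A site is replaced by another site at rate $o(1)$.
\end{itemize}
Hence, the generator is $\cG_\rho = \rho \cG' + \cG'' + o(1)$. Both $\cG'$ and $\cG''$ are self-adjoint in $L^2(\nu)$, because each $\cG_\rho$ is.

The operator $\cG'$ generates a chain which makes every possible exchange of two store elements, and no other move. By the exchange axiom, such moves connect any two bases with the same intersection with $V$. So, $\ker \cG'$ consists of the functions of $I \cap V$, and $\cG'$ is negative definite on its orthogonal complement. Let $\Pi$ be the orthogonal projection onto $\ker \cG'$. Inverting the corresponding $2 \times 2$ block matrix gives
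\[
	(1 - \cG_\rho)^{-1} \to (1 - \Pi \cG'' \Pi)^{-1} \Pi.
\]
These operators are self-adjoint with spectrum in $[0,1]$. Apply to them the function $x \mapsto \ee^{t(1 - 1/x)}$, which extends continuously by $0$ at $x = 0$. This gives $\ee^{t \cG_\rho} \to \ee^{t \Pi \cG'' \Pi} \Pi$.

On functions of $I \cap V$, the operator $\Pi \cG'' \Pi = \lim_\rho \Pi \cG_\rho \Pi$ is the generator whose rates are the limits of \eqref{eq:Irates}, averaged under $\nu$ given $I \cap V$. It is reversible with respect to $\pi_L$, changes one site at a time and removes $v$ at rate $R_v$. It is therefore the generator of $X^L$. Evaluating the limit on the indicator of $I'$ completes the proof.
\end{proof}

\section{Construction of a Gate}\label{sec:gate}

From now on, $u$ is a large integer. The \emph{scale} of a network is
\[
	K \cq u \, |V| \, \Lambda.
\]
It does not depend on the rates or the activities. Each of our networks has a non-empty \emph{top layer} $T \subseteq V$, whose sites have activity $1/K$. By \eqref{eq:bmax}, these are rarely born:
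\begin{equation}\label{eq:top}
	\sum_{v \in T \setminus S} b(S,v) \le 1/u
	\quad\text{for all}\quad S \subseteq V.
\end{equation}
A gate gives the top layer a second source of flow, controlled by two new sets of sites.

\begin{defn}[Gate]\label{def:gate}
Let $\cN$ be a network with top layer $T$ and scale $K$. Let $C \ne \emptyset$ and $O$ be disjoint sets of new sites, called \emph{closers} and \emph{openers}. Let $c \ge 0$ be an integer with $Q \cq c + |T| \le K^4$. Set
\[
	N \cq K^{30}, \quad D \cq K^{12} \quad\text{and}\quad H \cq 2K^{14}.
\]
Add to $\cN$ the sites $C \cup O$ and the following vertices:
\begin{itemize}
\item $D$ stores of weight $K^2$, called \emph{boxes}, and two stores $h_C$ and $h_O$ of weight $H$;
\item a junction $\mathsf s$ with supply $N$, and two junctions $\mathsf l$ and $\mathsf r$ with supply $0$.
\end{itemize}
Add also the following arcs:
\begin{itemize}
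\item from $\mathsf s$ to each box, with capacity $N$, and from each box to $\mathsf l$, with capacity $1$;
\item from $\mathsf l$ to $\mathsf r$, with capacity $Q$, and from $\mathsf r$ to each site of $O \cup T$, with capacity $1$;
\item from both $\mathsf s$ and $h_C$ to each closer, and from $h_O$ to each opener, with capacity $1$.
\end{itemize}
Call the result $\cN'$. Its top layer is $C \cup O$, and the old sites keep their rates and activities. In a state $S$ of $\cN'$, we say that the gate is
\begin{alignat*}{3}
	&\text{\emph{open}} \quad\text{if}\quad && |S \cap C| \ge N &&\quad\text{and}\quad |S \cap O| \le c, \\
	&\text{\emph{shut}} \quad\text{if}\quad && |S \cap C| \le N - D^2 &&\quad\text{or}\quad |S \cap O| \ge Q.
\end{alignat*}
\end{defn}

Any set of new sites can be served from $h_C$ and $h_O$, with the supply of $\mathsf s$ sent to a box. So, $\cN'$ is a network. Below, unprimed symbols refer to $\cN$ and primed ones to $\cN'$.

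\begin{prop}\label{prop:gate}
Let $S$ be a state of $\cN'$, let $S^\circ \cq S \cap V$ and let $v \in V \setminus S$. The following hold for large $u$, with absolute implicit constants.
\begin{enumerate}
\item If the gate is shut, then $b'(S,v) = (1 + \Oh(\Lambda/K^2)) \, b(S^\circ, v)$.
\item If the gate is open and $v \in T$, then $b'(S,v) \ge \tfrac1{16} K^5$.
\item If the gate is open and $v \notin T$, then $b'(S,v) = (1 + \Oh(\Lambda/K^2)) \, b(S^\circ \setminus T, v)$.
\item If $v \notin T$, then $b'(S,v) \le \Lambda$, whatever the state of the gate.
\end{enumerate}
The errors in \textup{(a)} and \textup{(c)}, summed over $v$, are $\Oh(u^{-2})$.
\end{prop}

\begin{proof}[Outline of Proof]
\renewcommand{\qedsymbol}{$\triangle$}
Serving a site of $T$ through the gate takes a unit out of a box, which costs a factor $K^{-2}$. When the gate is open, the closers use up the supply of $\mathsf s$. Different choices of box then give different store vectors, which gains a factor of at least order $D/Q$ and outweighs the cost. When there are few closers, the boxes are well stocked. The different choices then lead to almost the same set of vectors, and the gain disappears. When there are many openers, the arc from $\mathsf l$ to $\mathsf r$ is already full.
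\end{proof}

Fix $S \cap C$ and $S \cap O$. For $0 \le y \le |T|$, consider the flows on the new arcs which serve $S \cap (C \cup O)$ and a given set of $y$ sites of $T$. Let $G(y)$ be the total weight of the distinct vectors of net inflows which they produce at the new stores. It does not depend on which $y$ sites are chosen.

\begin{lem}\label{lem:G}
Let $0 \le y < |T|$. Then, $G(y+1)/G(y) \le 12 K^{-2}$ if the gate is shut, and $G(y+1)/G(y) \ge \tfrac18 K^6$ if it is open.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:gate}]
Let $\bar y \cq |S \cap T|$. For $0 \le y \le \bar y$, define
\[
	\Omega_y(S^\circ) \cq \beta\Bigl( \bigcup_{Y \subseteq S \cap T, \ |Y| = y} \cZ(S^\circ \setminus Y) \Bigr).
\]
The old and new arcs meet only at $T$, and sites have no outgoing arcs. So, a flow for $S$ consists of a flow on the new arcs, serving $S \cap (C \cup O)$ and some $Y \subseteq S \cap T$, and a flow in $\cN$ for $S^\circ \setminus Y$. The size of $Y$ is determined by the total inflow at the old stores. Hence,
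\begin{equation}\label{eq:split}
	\Omega'(S) = \sum_{y=0}^{\bar y} G(y) \, \Omega_y(S^\circ).
\end{equation}
Moreover, \eqref{eq:nbr} and \eqref{eq:shift} give $\Lambda^{-1} \le \Omega_{y+1}(S^\circ) / \Omega_y(S^\circ) \le \Lambda$ for $y < \bar y$.

By Lemma~\ref{lem:G}, the terms of \eqref{eq:split} thus decrease geometrically if the gate is shut, and increase geometrically if it is open. Keeping the first or the last term, respectively,
\[
	\Omega'(S) = \bigl( 1 + \Oh(\Lambda/K^2) \bigr) \cdot
	\begin{cases}
		G(0) \, \Omega(S^\circ) & \text{if the gate is shut}, \\
		G(\bar y) \, \Omega(S^\circ \setminus T) & \text{if the gate is open}.
	\end{cases}
\]
Adding $v \in V$ to $S$ changes neither $G$ nor the state of the gate. This proves (a) and (c). If $v \in T$, then $\bar y$ increases by $1$ and $a_v = 1/K$, which proves (b). If $v \notin T$, then $\Omega_y(S^\circ + v) \le \Lambda \Omega_y(S^\circ)$ for all $y$, again by \eqref{eq:nbr} and \eqref{eq:shift}, which proves (d).

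Finally, $\sum_v b(\cdot, v) \le |V| \Lambda$ by \eqref{eq:bmax}, and $|V| \Lambda^2 / K^2 \le u^{-2}$.
\end{proof}

We still need to prove Lemma~\ref{lem:G}, which comes down to counting the possible contents of the boxes. For $x \ge 0$ and $0 \le \ell \le D$, let $W(x,\ell)$ be the number of \emph{distinct} vectors of the form
\[
	\alpha - \one_I,
	\quad\text{where}\quad
	\alpha \in \ZZ_{\ge0}^D, \quad \textstyle\sum_i \alpha_i = x, \quad I \subseteq \{1, \dots, D\} \quad\text{and}\quad |I| = \ell.
\]

\begin{lem}\label{lem:W}
The numbers $W(x,\ell)$ satisfy the following.
\begin{enumerate}
\item $W(0,\ell) = \binom D\ell$.
\item $W(x+1,\ell) \le D \, W(x,\ell)$ and, if $\ell \ge 1$, then $W(x,\ell-1) \le D \, W(x,\ell)$.
\item If $x \ge D^2$, then $W(x,0) \le W(x,\ell) \le 3 \, W(x,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the case $\alpha = 0$. For (b), every vector counted by $W(x+1,\ell)$ or by $W(x,\ell-1)$ is a unit vector plus one counted by $W(x,\ell)$. The lower bound in (c) follows by fixing $I$. For the upper bound, adding $1$ to every coordinate gives a non-negative vector with sum $x + D - \ell$. Since $W(x,0) = \binom{x+D-1}{D-1}$ increases with $x$,
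\[
	\frac{W(x,\ell)}{W(x,0)}
	\le \frac{W(x+D,0)}{W(x,0)}
	= \prod_{i=1}^{D-1} \Bigl( 1 + \frac D{x+i} \Bigr)
	\le \ee^{D^2/x} \le 3.
	\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Write $n_C \cq |S \cap C|$ and $n_O \cq |S \cap O|$. Suppose that $h_C$ serves $i$ closers and $h_O$ serves $j$ openers. Then, $x \cq N - n_C + i$ units enter the boxes and $\ell \cq y + n_O - j$ units leave them. The constraints are $x \ge 0$ and $\ell \le Q$, so
\[
	G(y) = \sum_{i = (n_C - N)_+}^{n_C} \ \sum_{j = (y + n_O - Q)_+}^{n_O} H^{-i-j} \, K^{2(x - \ell)} \, W(x,\ell).
\]
Both ranges are non-empty, since $y \le Q$. By Lemma~\ref{lem:W}(b), raising $i$ or $j$ by $1$ multiplies the summand by at most $K^2 D / H = \tfrac12$. Hence, $G_0(y) \le G(y) \le 4 G_0(y)$, where $G_0(y)$ is the summand with $i$ and $j$ minimal. That summand has $x = x_0 \cq (N - n_C)_+$ and $\ell = \min\{y + n_O, Q\}$. Therefore,
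\[
	\frac{G_0(y+1)}{G_0(y)} =
	\begin{cases}
		1/H & \text{if } y + n_O \ge Q, \\[2pt]
		\dfrac{W(x_0, \, y + n_O + 1)}{K^2 \, W(x_0, \, y + n_O)} & \text{if } y + n_O < Q.
	\end{cases}
\]

If the gate is shut, then either the first case applies or $x_0 \ge D^2$. The ratio is then at most $3K^{-2}$, by Lemma~\ref{lem:W}(c). If the gate is open, then $x_0 = 0$ and $y + n_O < |T| + c = Q$. The ratio is then at least $(D - Q)/(K^2 Q) \ge \tfrac12 K^6$, by Lemma~\ref{lem:W}(a). Passing from $G_0$ to $G$ costs a factor of at most $4$.
\end{proof}

\section{Extinction Time of a Cascade}\label{sec:ext}

In this section, $p \in (0,1)$, $\gamma \in (0,1]$ and $\delta \in (0,\tfrac12)$ are fixed. Let $\xi$ be the $p$-quantile of the standard Gaussian law.

\begin{defn}[Cascade]\label{def:cascade}
The network $\cN_0$ has one store, of weight $1$, with an arc of capacity $1$ to each of $\lceil u^\gamma \rceil$ sites. These have rate $1$ and form the top layer. For $J \ge 1$, we obtain $\cN_J$ from $\cN_{J-1}$ by adding two gates.
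\begin{itemize}
\item \emph{The race.} Add a gate to $\cN_{J-1}$, with parameters $K$, $N$, $D$ and $Q$ as in Definition~\ref{def:gate} and
\[
	|C| \cq 2N, \quad |O| \cq K^4 \quad\text{and}\quad c \cq \lfloor \tfrac12 K^4 + \tfrac12 \xi K^2 \rfloor.
\]
The \emph{race sites} $C \cup O$ have rate $R$. Call the resulting network $\hat\cN$, and mark its parameters with hats.
\item \emph{The timer.} Add a gate to $\hat\cN$, with no openers, $\hat c \cq 0$ and $u^{\hat R}$ closers. These \emph{timer sites} have rate $\hat R$. The resulting network is $\cN_J$; let $K_J$ be its scale.
\end{itemize}
The integers $\hat R$ and $R$ do not depend on $u$. They are chosen, in this order, so that
\begin{equation}\label{eq:R}
	u^{\delta \hat R} \ge 2 \hat N = 2 \hat K^{30}
	\quad\text{and}\quad
	u^{\delta R} \ge K_J^4
	\quad\text{for all large $u$.}
\end{equation}
\end{defn}

Such a choice is possible. Indeed, by induction, each of the scales $K \le \hat K \le K_J$ is bounded by a power of $u$. Also, $\hat K$ depends on neither $R$ nor $\hat R$, and $K_J$ does not depend on $R$.

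We run the system $X$ of $\cN_J$ during $[0, A\tau]$, where $A$ is an arbitrarily large constant, and all statements below refer to this interval. An event holds \emph{whp} if its probability tends to $1$ as $u \to \infty$, uniformly in the initial state. Let $\zeta \cq \inf\{t \ge 0 \mid X_t = \emptyset\}$ be the \emph{extinction time}.

\begin{prop}\label{prop:ext}
Fix $J \ge 0$. Then, $\pi(\emptyset) \to 1$, and whp $X_t = \emptyset$ for all $t \ge \zeta$. Moreover, the following hold.
\begin{enumerate}
\item Whp, $\zeta \le (J + \gamma + \delta)\tau + J$.
\item Uniformly in the initial state, $\PP( \zeta \le (1+\delta)\tau + 2J ) \ge (1-p)^J - o(1)$.
\item Uniformly over initial states which contain the top layer,
\[
	\PP\bigl( \zeta \ge (1-\delta)(J + \gamma)\tau \bigr) \ge p^J - o(1)
	\quad\text{and, if $J \ge 1$,}\quad
	\PP\bigl( \zeta \ge (1-\delta)\tau \bigr) \to 1.
\]
\end{enumerate}
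\end{prop}

\begin{proof}[Outline of Proof]
\renewcommand{\qedsymbol}{$\triangle$}
The timer runs for a time of at most $\tau$. Meanwhile, it keeps all race sites alive, which erases their initial state. Once it stops, the closers and openers die off. The closers are so numerous that they shut the race gate at an almost deterministic time. The number of openers left at that time is asymptotically Gaussian, and it is small enough to have opened the gate with probability $p + o(1)$. In that case, the top layer of $\cN_{J-1}$ is filled. Otherwise, $\cN_{J-1}$ is left undisturbed.
\end{proof}

\subsection{The Timer and the Race}

We construct the system from independent Poisson processes. Each site $v$ has \emph{death marks} at rate $R_v$. It also has \emph{birth marks} $(t,h)$, with unit intensity on $(0,\infty)^2$. Such a mark inserts $v$ at time $t$ if $v$ is absent and the \emph{height} $h$ is at most its current birth rate.

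Let $J \ge 1$. Write $V$ for the sites of $\cN_{J-1}$ and $T$ for its top layer, and set $Y_t \cq X_t \cap V$. The \emph{free copy started at time $s$} is the system of $\cN_{J-1}$ which equals $Y_s$ at time $s$ and is driven by the marks of $V$. Here, $s$ may be a stopping time. We use three consequences of \S\ref{sec:gate}.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Whp, no timer site is ever born, and no race site is born while the timer gate is shut. Indeed, these births have total rate $\Oh(1/u)$, by \eqref{eq:top} and Proposition~\ref{prop:gate}(a).

\item Whp, $Y$ does not first separate from a given free copy at a time when the timer gate is open, or when both gates are shut. Indeed, in these states the birth rates on $V$ differ from those of $\cN_{J-1}$ by $\Oh(u^{-2})$ in total. If both gates are shut, apply Proposition~\ref{prop:gate}(a) twice. If the timer gate is open, apply (c) and then (a), noting that the race gate is shut in a state with no race sites. A first separation needs a birth mark whose height lies between the two rates.

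\item If the timer gate is shut and the race gate is open, then each absent site of $T$ is born at rate at least $\tfrac1{32} K^5$. This follows from Proposition~\ref{prop:gate}(a) and (b).
\end{enumerate}

Let $\sigma$ be the first time at which at most $\hat N - \hat D^2$ of the initially present timer sites are yet to receive a death mark. It is a stopping time, and is independent of the marks of all other sites.

\begin{lem}\label{lem:timer}
The following hold whp.
\begin{enumerate}
\item We have $\sigma \le \tau$, and the timer gate is shut from time $\sigma$ onwards. No timer site or race site is present from time $(1+\delta)\tau$ onwards.
\item If all timer sites are present initially, then $\sigma \ge (1-\delta)\tau$.
\item If $\sigma > 1$, then $C \cup O \subseteq X_\sigma$, and $Y$ agrees on $[0,\sigma]$ with the free copy started at time $0$.
\end{enumerate}
\end{lem}

\begin{proof}
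By (F1), we may treat the timer sites as a pure-death process. Their number at time $\theta\tau$ is Binomial with mean at most $u^{(1-\theta)\hat R}$, with equality if all are present initially. Taking $\theta = 1$ and $\theta = 1 + \delta$ gives the claims about the timer in (a). Taking $\theta = 1 - \delta$ gives (b), by \eqref{eq:R} and Chebyshev's inequality. No race site is born after $\sigma$, by (F1). The expected number of race sites with no death mark in $(\sigma, \sigma + \delta\tau]$ is at most $K_J u^{-\delta R} = o(1)$. This completes (a).

For (c), set $\hat\Delta \cq \hat K^{-4}$. The time which the pure-death count spends strictly between $\hat N - \hat D^2$ and $\hat N$ has mean at most $\hat D^2 / (\hat N - \hat D^2) = \Oh(\hat K^{-6})$. It is therefore at most $\hat\Delta$ whp. If also $\sigma > 1$, then the timer gate is open throughout $[0, \sigma - \hat\Delta)$.

There are at most $\hat K$ race sites. So, outside an event of probability $\hat K \ee^{-\hat K/16} + \Oh(\hat K \hat\Delta) = o(1)$, each of them has a birth mark of height at most $\tfrac1{16}\hat K^5$ during $[\sigma - 2\hat\Delta, \sigma - \hat\Delta)$, and no death mark during $[\sigma - 2\hat\Delta, \sigma]$. By Proposition~\ref{prop:gate}(b), they are then all present at time $\sigma$.

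By (F2), $Y$ agrees with the free copy before time $\sigma - \hat\Delta$. In both processes, the birth rate of a site of $V$ never exceeds $\hat\Lambda$, by Proposition~\ref{prop:gate}(d) and \eqref{eq:bmax}. The expected number of birth marks of height at most $\hat\Lambda$ on $V$ during $[\sigma - \hat\Delta, \sigma]$ is $|V| \hat\Lambda \hat\Delta \le \hat K^{-3}$. So, whp the two still agree at time $\sigma$.
\end{proof}

We turn to the race, which starts at time $\sigma$. Set
\[
	r_\star \cq (\log 2)/R, \quad \Delta \cq K^{-4} \quad\text{and}\quad \sigma' \cq \sigma + r_\star + \Delta.
\]
Then, $\sigma' \le \sigma + 1$ for large $u$.

\begin{lem}\label{lem:race}
Whp, the race gate is shut from time $\sigma'$ onwards. There are events $\mathsf{Win}$ and $\mathsf{Lose}$, determined by time $\sigma'$ and independent of $\sigma$ and the marks of $V$, with $\PP(\mathsf{Win}) \to p$ and $\PP(\mathsf{Lose}) \to 1-p$, such that the following hold whp.
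\begin{enumerate}
\item If $\sigma > 1$ and $\mathsf{Win}$ occurs, then $T \subseteq X_{\sigma'}$.
\item If $\sigma > 1$ and $\mathsf{Lose}$ occurs, then the race gate is shut from time $\sigma$ onwards.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C(r)$ and $O(r)$ be the numbers of sites of $C$ and $O$ with no death mark in $(\sigma, \sigma + r]$. These processes are independent of $\sigma$ and the marks of $V$, and
\[
	C(r) \sim \Bin(2N, \ee^{-Rr}) \quad\text{and}\quad O(r) \sim \Bin(K^4, \ee^{-Rr}).
\]
By (F1) and Lemma~\ref{lem:timer}, whp they bound $|X_{\sigma+r} \cap C|$ and $|X_{\sigma+r} \cap O|$ from above for all $r$, with equality if $\sigma > 1$.

The mean of $C(r_\star - \Delta)$ is $N \ee^{R\Delta} \ge N + K^{26}$, and that of $C(r_\star + \Delta)$ is $N \ee^{-R\Delta} \le N - \tfrac12 K^{26}$. Both standard deviations are at most $K^{15}$, and $D^2 = K^{24}$. So, whp,
\begin{equation}\label{eq:closers}
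	C(r_\star - \Delta) \ge N \quad\text{and}\quad C(r_\star + \Delta) \le N - D^2.
\end{equation}
The second inequality shuts the gate from time $\sigma'$ onwards. Now define
\[
	\mathsf{Win} \cq \{ O(r_\star - 2\Delta) \le c \}
	\quad\text{and}\quad
	\mathsf{Lose} \cq \{ O(r_\star + \Delta) \ge Q \}.
\]
Both Binomial variables here have mean $\tfrac12 K^4 + \Oh(1)$ and standard deviation $(\tfrac12 + o(1)) K^2$. Both $c$ and $Q$ equal $\tfrac12 K^4 + \tfrac12 \xi K^2 + \Oh(K)$, since $|T| \le K$. The central limit theorem thus gives $\PP(\mathsf{Win}) \to p$ and $\PP(\mathsf{Lose}) \to 1-p$.

Suppose that $\sigma > 1$. On $\mathsf{Lose}$, the openers keep the gate shut during $[\sigma, \sigma']$, which gives (b). On $\mathsf{Win}$, the gate is open during $[\sigma' - 3\Delta, \sigma' - 2\Delta]$, by \eqref{eq:closers}. Outside an event of probability $K \ee^{-K/32} + \Oh(K\Delta) = o(1)$, each site of $T$ has a birth mark of height at most $\tfrac1{32} K^5$ in this interval, and no death mark during $[\sigma' - 3\Delta, \sigma']$. By (F3), this gives (a).
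\end{proof}

\subsection{Bounding the Extinction Time}

We can now combine the two lemmas by induction on the depth.

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Every gate is shut in the empty state. So, the total birth rate there is $\Oh(1/u)$, by \eqref{eq:top} and repeated use of Proposition~\ref{prop:gate}(a). Hence, whp the system stays empty after time $\zeta$. Given (a), it follows that $\min_S \PP_S(X_{(J+2)\tau} = \emptyset) \to 1$. Averaging over $S \sim \pi$ gives $\pi(\emptyset) \to 1$.

We prove (a)--(c) by induction. If $J = 0$, then whp there are no births. So, $\zeta$ is the maximum of $|X_0| \le \lceil u^\gamma \rceil$ independent rate-$1$ Exponential variables. It is at most $(\gamma + \delta)\tau$ whp, and at least $(1-\delta)\gamma\tau$ whp if all sites are present initially.

Let $J \ge 1$. By Lemma~\ref{lem:timer}(a), whp $X_t = Y_t$ for all $t \ge (1+\delta)\tau$. Both gates are shut from time $\sigma'$ onwards, whp. So, by (F2), $Y$ then agrees with the free copy started at time $\sigma'$. By the strong Markov property, the induction hypothesis applies to this copy conditionally on the history up to $\sigma'$.

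For (a), whp $\sigma' \le \tau + 1$, and this copy dies out within a further time $(J - 1 + \gamma + \delta)\tau + J - 1$ and stays empty. So, $X$ is empty at time $(J + \gamma + \delta)\tau + J$.

For (b), let $t \cq (1+\delta)\tau + 2J$. If $\sigma \le 1$, then $\sigma' \le 2$. So, the copy started at time $\sigma'$ is empty at time $t$ with conditional probability at least $(1-p)^{J-1} - o(1)$. If $\sigma > 1$ and $\mathsf{Lose}$ occurs, then whp $Y$ agrees at all times with the free copy started at time $0$; this uses Lemma~\ref{lem:timer}(c), Lemma~\ref{lem:race}(b) and (F2). That copy depends only on the marks of $V$, so it is independent of $\sigma$ and $\mathsf{Lose}$. Altogether,
\[
	\PP(X_t = \emptyset)
	\ge \bigl( \PP(\sigma \le 1) + (1-p) \, \PP(\sigma > 1) \bigr) (1-p)^{J-1} - o(1)
	\ge (1-p)^J - o(1).
\]

For (c), whp $\zeta \ge \sigma \ge (1-\delta)\tau > 1$, by Lemma~\ref{lem:timer}(b). By Lemma~\ref{lem:race}(a), we have $T \subseteq Y_{\sigma'}$ with probability at least $p - o(1)$. Given this, the copy started at time $\sigma'$ survives for a time $(1-\delta)(J - 1 + \gamma)\tau$ with probability at least $p^{J-1} - o(1)$. Since whp $X$ never leaves the empty state, $\zeta \ge (1-\delta)(J + \gamma)\tau$ with probability at least $p^J - o(1)$.
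\end{proof}

\section{Limit Profiles for Unweighted Matroids}\label{sec:profile}

We now translate extinction times into total variation. Let $\lambda$ and $\mu$ be probability measures, and $\cE$ an event charged by both. The triangle inequality gives
\begin{equation}\label{eq:tv}
	\mu(\cE) - \lambda(\cE)
	\le \tv{\lambda - \mu}
	\le \lambda(\cE^c) + \mu(\cE^c) + \tv{ \lambda(\cdot \mid \cE) - \mu(\cdot \mid \cE) }.
\end{equation}
To avoid weights, the activities must be produced by parallel copies. These create many strands, and we have to check that their gaps mix in time.

\begin{lem}\label{lem:chi}
The activities of $\cN_1$ can be written as $a_v = m_v/\kappa$, with $\kappa, m_v \in \NN$, in such a way that $\chi((1+\delta)\tau) \to 0$.
\end{lem}

\begin{proof}
The activities of the sites of $\cN_0$, the race sites and the timer sites are $1/K$, $1/\hat K$ and $1/K_1$, respectively. Take $\kappa \cq K \hat K K_1$. The sites of $\cN_0$ have rate $1$, so they contribute nothing to $\chi$. There are at most $K_1$ race sites, each with $m_v \le K_1^2$. There are $u^{\hat R}$ timer sites, each with $m_v \le \hat K^2$. By \eqref{eq:R},
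\[
	\chi\bigl( (1+\delta)\tau \bigr)
	\le R K_1^3 u^{-R} + \hat R \hat K^2 u^{-\delta \hat R}
	\le R K_1^{-1} + \hat R \hat K^{-28}
	\to 0.
	\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We first obtain step functions. Fix $n \in \NN$ and $p_1, \dots, p_n \in (0,1)$, and set $\gamma_i \cq i/n$. Define
\[
	\psi(\theta) \cq 1 \quad\text{for}\quad \theta < 1
	\qquad\text{and}\qquad
	\psi(\theta) \cq 1 - \prod_{i : \, 1 + \gamma_i > \theta} (1 - p_i) \quad\text{for}\quad \theta > 1.
\]
Let $\Theta_n \cq \{ (j - \tfrac12)/n \mid 1 \le j \le 3n \}$ and $\delta \cq 1/(8n)$. For each $i$, let $X^i$ be the system of the cascade $\cN_1$ with parameters $(p_i, \gamma_i, \delta)$, all with the same $u$. Every point of $\Theta_n$ is at distance at least $4\delta$ from $1$ and from each $1 + \gamma_i$. So, for $\theta \in \Theta_n$, Proposition~\ref{prop:ext} gives
\begin{equation}\label{eq:limit}
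	\lim_{u\to\infty} \, \min_S \, \PP_S( X^i_{\theta\tau} = \emptyset ) =
	\begin{cases}
		0 & \text{if } \theta < 1, \\
		1 - p_i & \text{if } 1 < \theta < 1 + \gamma_i, \\
		1 & \text{if } \theta > 1 + \gamma_i.
	\end{cases}
\end{equation}

Apply Proposition~\ref{prop:real} to each cascade, with $w_v = 1$, the multiplicities of Lemma~\ref{lem:chi}, $\eta = 1/u$ and the times $\theta\tau$ for $\theta \in \Theta_n$. This gives $n$ unweighted matroids, with events $\cE_1, \dots, \cE_n$. Let $\cM$ be their direct sum, and $\cE \cq \cE_1 \times \dots \times \cE_n$. The walk on $\cM$ consists of $n$ independent walks, one on each summand, and $\mu(\cE) \to 1$.

Conditioning on $\cE$ preserves the independence of the summands. So, when $\lambda$ is the law of $B_{\theta\tau}$ with $\theta \in \Theta_n$ and $\theta > 1$, the last term of \eqref{eq:tv} is $o(1)$ uniformly in the initial basis. The initial states of the summands can be chosen separately. Hence, \eqref{eq:tv} and \eqref{eq:limit} give
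\begin{equation}\label{eq:step}
	\dtv(\theta\tau)
	= 1 - \prod_{i=1}^n \min_S \PP_S( X^i_{\theta\tau} = \emptyset ) + o(1)
	\to \psi(\theta)
	\quad\text{for all}\quad \theta \in \Theta_n.
\end{equation}
For $\theta < 1$, this uses only the lower bound in \eqref{eq:tv}.

Now let $\varphi$ be given. For each $n$, pick $1 > y_1 > \dots > y_n > y_{n+1} \cq 0$ with $|y_i - \varphi(1 + i/n)| \le 1/n$ for all $i \le n$. Define $p_i$ by $1 - p_i = (1 - y_i)/(1 - y_{i+1})$. Then, $\psi = y_i$ on $(1 + (i-1)/n, \, 1 + i/n)$. Choose $u \ge n$ so large that the error in \eqref{eq:step} is at most $1/n$ on $\Theta_n$. Let $\cM_n$ be the resulting matroid and $\tau_n \cq \log u$. Both $\dtv^n$ and $\varphi$ are non-increasing, and the mesh of $\Theta_n$ tends to $0$. So, $\dtv^n(\theta\tau_n) \to \varphi(\theta)$ at every continuity point of $\varphi$.
\end{proof}

\begin{rmk*}[Discrete Time]
In the matroid of Proposition~\ref{prop:real}, the rank has order $\rho^2$, whilst only $\Oh(\rho)$ elements of a basis lie in complete strands. Any other element is put straight back with probability $\tfrac12$ when it is removed. So, for large $\rho$, the discrete-time walk holds with probability at least $\tfrac13$ at every basis, and the same is true of direct sums. Chen and Saloff-Coste \cite{CSC} showed that, for a fixed laziness in $(0,1)$ and diverging mixing times, lazy finite irreducible chains have total-variation cutoff if and only if their continuous-time versions do. Thus, the discrete-time walks do not have cutoff either when $\varphi = \tfrac12$ on $[1,2]$.
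\end{rmk*}

\section{Failure of Pre-Cutoff for Weighted Matroids}\label{sec:pre}

A deep cascade dies out at around time $\tau$ at the latest if every race is lost. It lasts about $J+1$ times as long if every race is won. With weights available, the sites need no parallel copies.

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
Choose $\delta > 0$ so small that $(1 - 2\delta)(J+1) \ge (1 + 2\delta) J$. Consider the cascade $\cN_J$ with $p = \tfrac12$ and $\gamma = 1$, and the times
\[
	t_0 \cq \tfrac12 \tau, \quad t_1 \cq (1 + 2\delta)\tau \quad\text{and}\quad t_2 \cq (1 - 2\delta)(J+1)\tau.
\]
Apply Proposition~\ref{prop:real} with $\kappa = m_v = 1$, $w_v = a_v$ and $\eta = 1/u$. Each of the $2J+1$ layers of sites has a common rate, say $r$, and contains at most $u^r$ sites, by Definition~\ref{def:cascade}. It thus contributes at most $r u^{-2\delta r}$ to $\chi(t_1)$. Hence, $\chi(t_1) \to 0$.

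Proposition~\ref{prop:ext} and \eqref{eq:tv} now give
\[
	\dtv(t_0) \to 1, \qquad
	\dtv(t_1) \le 1 - 2^{-J} + o(1)
	\qquad\text{and}\qquad
	\dtv(t_2) \ge 2^{-J} - o(1).
\]
Recall that $\eps = 2^{-J-1}$. For all large $u$, we obtain $\tmix(\tfrac14) \ge \tfrac12 \log u$ and
\[
	\tmix(\eps) \ge t_2 \ge J t_1 \ge J \, \tmix(1-\eps).
\]
The product condition follows from \eqref{eq:trel}, which proves the first claim.

For the second, take a sequence $(J_n)$ in which every positive integer appears infinitely often. As the $n$-th matroid, use the one above for $J_n$, with a sufficiently large $u \ge n$. The product condition still holds. For every $J$, the $\limsup$ in the definition of pre-cutoff is at least $J$ at $\eps = 2^{-J-1}$. So, the supremum over $\eps$ is infinite.
\end{proof}

\end{document}
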